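\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\kp}{\kappa_{\rm p}}
\newcommand{\ks}{\kappa_{\rm s}}
\newcommand{\Ap}{A_{\rm p}}
\newcommand{\As}{\boldsymbol A_{\rm s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for elastic scattering from rough surfaces]
{A short proof of uniqueness for elastic scattering from rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a time-harmonic elastic wave above a rigid rough surface in three
dimensions, with the angular spectrum representation as the radiation
condition. Hu, Li and Zhao proved that the scattering problem has at most one
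solution if the surface is a Lipschitz graph. A short and self-contained proof
of this theorem is given. The Navier equation is tested with the upward
translates of the solution, and the result is Fourier transformed in the
translation parameter. No Rellich identity, elliptic regularity, unique
continuation or approximation of the surface is used. The proof applies to any
domain that is mapped into itself by upward translations, however irregular
its boundary.
\end{abstract}

\maketitle

\section{Introduction}

The reflection of elastic waves by an unbounded interface is a basic model in
seismology and geophysics. Its mathematical theory follows that of the acoustic
problem, where uniqueness is usually drawn from a Rellich identity. For
sound-soft periodic curves this was done by Kirsch \cite{Kirsch} in the smooth
case and by Elschner and Yamamoto \cite{EY} in the Lipschitz case.
Chandler-Wilde and Monk \cite{CM} treated non-periodic surfaces, under the
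assumption that the domain is mapped into itself by upward translations.

For the Navier equation in two dimensions, Arens \cite{Arens} established
uniqueness for $C^{1,\alpha}$ rigid surfaces, and Elschner and Hu \cite{EH2}
proved well-posedness for Lipschitz graphs. Biperiodic surfaces were studied in
\cite{EH1}. The theorem that concerns us is due to Hu, Li and Zhao
\cite[Theorem 4.4]{HLZ}: in three dimensions, the homogeneous problem above a
rigid Lipschitz graph has only the trivial solution. Their proof first assumes
a $C^2$ surface. It uses $H^2$ regularity to justify a Rellich identity, and
shows that the terms of this identity on a horizontal plane vanish, either by a
matrix computation or by sending the plane to infinity. Unique continuation
from the surface then gives the result. Lipschitz graphs are reached by
Ne\v{c}as' method of approximation by smooth surfaces, for which \cite{HLZ}
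refers to \cite{EH1,EH2}. More recently, Hu, Wang, Xu and Zhao \cite{HWXZ}
obtained existence and explicit bounds as well. Their argument also rests on
Rellich identities for smooth surfaces.

The goal of this paper is to prove the uniqueness theorem of \cite{HLZ} without
any analysis on the surface. The idea is as follows. Extend the solution $u$ by
zero, and let $u_h$ be its translate upward by $h\geq0$. Then $u_h$ still
satisfies the Dirichlet condition, so $u$ and $u_h$ are orthogonal for the
sesquilinear form of the Navier equation. The form is Hermitian and translation
invariant, so the orthogonality persists for $h<0$. A Fourier transform in $h$
now separates the vertical frequencies. At high frequencies the form is
positive, and hence $u$ has no such frequencies. This is impossible for a
nonzero function that vanishes in a lower half space. The radiation condition
is what allows us to carry out this argument, although $u$ is not assumed to be
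square integrable over the whole domain.

Several ingredients are known. The energy flux formula and the vanishing of the
propagating modes (Lemmas \ref{lem:flux} and \ref{lem:modes}) correspond to
\cite[Lemmas 4.2(ii) and 4.3]{HLZ}, and are proved afresh here. The geometric
condition is that of \cite{CM}. Translates serve as test functions in
Nirenberg's method of difference quotients \cite{Nirenberg} and, for Lipschitz
domains, in the work of Savar\'e \cite{Savare}. The analyticity of a Fourier
transform is a familiar last step in Rellich-type theorems; see, e.g.,
\cite{BFHT}. What appears to be new is to use all translates at once in place of
the Rellich identity. The existence results of \cite[Section 5]{HLZ} for locally
perturbed planes are a separate matter and are not discussed.

Section \ref{sec:2} states the problem and takes its Fourier transform in the
horizontal variables. Section \ref{sec:3} computes the energy flux of a single
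Fourier mode. The uniqueness theorem is proved in Section \ref{sec:4}, and
Section \ref{sec:5} contains some final comments.

\section{Problem formulation}\label{sec:2}

Write $x=(x',x_3)\in\R^2\times\R$, $e_3=(0,0,1)$ and $U_b=\{x: x_3>b\}$. Let
$D\subset\R^3$ be an open set with $U_{f_+}\subset D\subset U_{f_-}$ for some
constants $f_-<f_+$. Put $\Gamma=\partial D$ and
$S_b=D\setminus\overline{U}_b$. Our only geometric assumption is
\begin{equation}\label{geo}
D+he_3\subset D\quad\text{for all } h\geq0 .
\end{equation}
It clearly holds in the setting of \cite{HLZ}, where $D=\{x: x_3>f(x')\}$ and
$f$ is bounded and uniformly Lipschitz.

Let $\omega>0$, $\mu>0$ and $\lambda+2\mu/3>0$, so that $\lambda+\mu>0$. The
compressional and shear wavenumbers $\kp,\ks>0$ are determined by
\begin{equation}\label{kappa}
(\lambda+2\mu)\kp^2=\mu\ks^2=\omega^2 .
\end{equation}
The difference $u$ of two solutions of the scattering problem with the same
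incident wave satisfies
\begin{equation}\label{navier}
\mu\Delta u+(\lambda+\mu)\nabla\nabla\cdot u+\omega^2u=0\quad\text{in } D,
\qquad u=0\quad\text{on }\Gamma,
\end{equation}
together with a radiation condition, which we now recall.

Throughout, the dot denotes the bilinear product on $\C^3$, without
conjugation. We write
\[
\hat u(\xi,t)=\frac1{2\pi}\int_{\R^2}u(x',t)e^{-\ii\xi\cdot x'}\dd x',
\qquad \xi\in\R^2 .
\]
Let $\beta=(\kp^2-|\xi|^2)^{1/2}$ and $\gamma=(\ks^2-|\xi|^2)^{1/2}$, each root
being taken in $[0,\infty)\cup\ii[0,\infty)$, and set $k=(\xi,\beta)$ and
$l=(\xi,\gamma)$. Thus $k\cdot k=\kp^2$ and $l\cdot l=\ks^2$. The upward angular
spectrum representation of \cite[Section 2]{HLZ} above a height $b>f_+$ reads
\begin{equation}\label{asr}
\hat u(\xi,t)=\Ap(\xi)\,k\,e^{\ii\beta(t-b)}+\As(\xi)\,e^{\ii\gamma(t-b)}
\quad\text{for } t>b,\qquad l\cdot\As(\xi)=0 .
\end{equation}
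The coefficients are $\Ap=l\cdot\hat u(\xi,b)/(l\cdot k)$ and
$\As=\hat u(\xi,b)-\Ap k$, but we shall not need these formulas.

By a \emph{cut-off function} we mean a smooth real function of $t=x_3$ that
equals $1$ near $-\infty$ and $0$ near $+\infty$. As usual, $H^1_0(D)$ is the
closure of $C_0^\infty(D)$ in $H^1(D)$. Its elements are extended by zero to
$\R^3$.

\begin{definition}\label{def}
A function $u$ is a radiating solution of \eqref{navier} if
\begin{enumerate}
\item[(i)] $\eta u\in H^1_0(D)^3$ for every cut-off function $\eta$;
\item[(ii)] the Navier equation holds in $D$ in the sense of distributions;
\item[(iii)] \eqref{asr} holds for some $b>f_+$ and almost every $\xi$.
\end{enumerate}
\end{definition}

For a Lipschitz graph, (i) says exactly that $u\in H^1(S_c)^3$ for all $c>f_+$
and that $u$ has zero trace on $\Gamma$. Indeed, the bi-Lipschitz map
$x\mapsto(x',x_3-f(x'))$ takes $D$ to a half space, where $H^1_0$ is the kernel
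of the trace operator. So in this case we have the class of solutions
considered in \cite{HLZ}.

Condition (ii) means that $B(u,w)=0$ for all $w\in C_0^\infty(D)^3$, where
\[
B(u,w)=\int_{\R^3}\Big\{\mu\sum_{j=1}^3\partial_ju\cdot\overline{\partial_jw}
+(\lambda+\mu)(\nabla\cdot u)\overline{(\nabla\cdot w)}
-\omega^2u\cdot\overline w\Big\}\dd x .
\]
For functions $v,w:\R\to\C^3$ of the variable $t$, let $B_\xi(v,w)$ be the same
expression, integrated over $t\in\R$, with $\nabla$ replaced by
$\nabla_\xi=(\ii\xi_1,\ii\xi_2,{\rm d}/{\rm d}t)$. If $u$ satisfies (i) and
$w\in H^1(\R^3)^3$ vanishes for large $x_3$, then Plancherel's theorem gives
\begin{equation}\label{planch}
B(u,w)=\int_{\R^2}B_\xi\big(\hat u(\xi,\cdot),\hat w(\xi,\cdot)\big)\dd\xi .
\end{equation}

From now on $u$ is a radiating solution, $b$ is as in (iii), and $\chi$ is a
fixed cut-off function with $\chi=1$ for $t\leq b$ and $\chi=0$ for
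$t\geq b+1$. We abbreviate
\[
v(t)=\hat u(\xi,t),\qquad v_h(t)=v(t-h),
\]
suppressing the dependence on $\xi$. For almost every $\xi$, the function $v$
belongs to $H^1_{\rm loc}(\R)^3$, vanishes for $t<f_-$, and is given by
\eqref{asr} for $t>b$. Moreover, by (i) and Plancherel's theorem,
\begin{equation}\label{E}
E(\xi):=\int_{-\infty}^{b+1}\big(|\nabla_\xi v|^2+|v|^2\big)\dd t
\quad\text{is integrable over }\R^2 .
\end{equation}

\section{Energy flux}\label{sec:3}

In this section $\xi$ is fixed. We show that the compressional and shear parts
of \eqref{asr} carry energy upward independently of each other.

\begin{lemma}\label{lem:flux}
It holds that
\[
-\Im B_\xi(v,\chi v)=\omega^2(\Re\beta)\,|\Ap|^2+\mu(\Re\gamma)\,|\As|^2 .
\]
\end{lemma}

\begin{proof}
The terms of $B_\xi(v,\chi v)$ in which $\chi$ is not differentiated are real.
Hence
\begin{equation}\label{N}
\Im B_\xi(v,\chi v)=\int_b^{b+1}\chi'\,\Im(N\cdot\bar v)\dd t,\qquad
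N:=\mu v'+(\lambda+\mu)(\nabla_\xi\cdot v)e_3 .
\end{equation}
For $t>b$ write $v=ak+s$, where $a=\Ap e^{\ii\beta(t-b)}$ and
$s=\As e^{\ii\gamma(t-b)}$. Since $l\cdot s=0$, we have
$\nabla_\xi\cdot v=\ii\kp^2a$ and $k\cdot\bar s=(\beta-\bar\gamma)\bar s_3$. The
first of these gives
\[
\Im(N\cdot\bar v)=\Re\Big[\big(\mu\beta ak+\mu\gamma s
+(\lambda+\mu)\kp^2ae_3\big)\cdot\big(\bar a\bar k+\bar s\big)\Big].
\]
Replacing the term $\mu\gamma\bar a\,s\cdot\bar k$ by its conjugate, we see that
the terms containing both $a$ and $s$ contribute
\[
\Re\Big[\mu(\beta+\bar\gamma)\,a\,k\cdot\bar s+(\lambda+\mu)\kp^2a\bar s_3\Big]
=\Re\Big[\big(\mu(\beta^2-\bar\gamma^2)+(\lambda+\mu)\kp^2\big)a\bar s_3\Big].
\]
This is zero by \eqref{kappa}, because $\beta^2-\bar\gamma^2=\kp^2-\ks^2$. The
other terms contribute
\[
(\Re\beta)\big(\mu|k|^2+(\lambda+\mu)\kp^2\big)|a|^2+\mu(\Re\gamma)|s|^2 .
\]
If $\Re\beta\neq0$, then $\beta$ is real, so $|k|=\kp$ and $|a|=|\Ap|$. Likewise
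$|s|=|\As|$ if $\Re\gamma\neq0$. Thus
$\Im(N\cdot\bar v)=\omega^2(\Re\beta)|\Ap|^2+\mu(\Re\gamma)|\As|^2$ for all
$t>b$. The lemma follows from \eqref{N}, since $\int_b^{b+1}\chi'\dd t=-1$.
\end{proof}

\section{Uniqueness}\label{sec:4}

The geometry enters only through the following observation.

\begin{lemma}\label{lem:test}
If \eqref{geo} holds, then
\[
\int_{\R^2}B_\xi(v,\chi v_h)\dd\xi=0\quad\text{for all } h\geq0 .
\]
\end{lemma}

\begin{proof}
Let $u_h(x)=u(x-he_3)$. The function $\chi u_h$ is the upward translate of
$\chi(\cdot+h)u\in H^1_0(D)^3$. By \eqref{geo}, upward translation maps
$C_0^\infty(D)$ into itself, so $\chi u_h$ is an $H^1$ limit of functions
$w_n\in C_0^\infty(D)^3$. After multiplying by a cut-off function that equals
$1$ for $t\leq b+1$, we may assume that all $w_n$ vanish above one fixed height.
Then $B(u,\chi u_h)=\lim B(u,w_n)=0$, and \eqref{planch} gives the claim.
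\end{proof}

The case $h=0$ removes the propagating modes.

\begin{lemma}\label{lem:modes}
If \eqref{geo} holds, then for almost every $\xi$ the functions $v$ and $v'$
decay exponentially as $t\to+\infty$. In particular, $v\in H^1(\R)^3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:test} with $h=0$, the nonnegative quantity in Lemma
\ref{lem:flux} has integral zero over $\R^2$. Hence $\Ap=0$ for almost all
$|\xi|<\kp$, and $\As=0$ for almost all $|\xi|<\ks$. Off the two circles
$|\xi|=\kp$ and $|\xi|=\ks$, every exponential that remains in \eqref{asr} is
decaying.
\end{proof}

The rate of decay depends on $\xi$, so we have not shown that $u\in H^1(D)^3$.
This is why the next proof works with the forms $B_\xi$ rather than with $B$.

\begin{theorem}\label{thm}
Suppose that $\Gamma$ is the graph of a bounded, uniformly Lipschitz function
or, more generally, that $D$ satisfies \eqref{geo}. Then for every $\omega>0$
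the only radiating solution of \eqref{navier} is $u\equiv0$.
\end{theorem}

\begin{proof}
Fix $\xi$ as in Lemma \ref{lem:modes}. Let
$\tilde v(\tau)=(2\pi)^{-1/2}\int_\R v(t)e^{-\ii\tau t}\dd t$ and
$\zeta=(\xi,\tau)$. Since $v\in H^1(\R)^3$, Plancherel's theorem shows that for
all $h\in\R$
\begin{equation}\label{F}
F(\xi,h):=B_\xi(v,v_h)=\int_\R q(\xi,\tau)e^{\ii h\tau}\dd\tau ,
\end{equation}
where $q$ is the real function, integrable in $\tau$, given by
\begin{equation}\label{q}
q=(\mu|\zeta|^2-\omega^2)|\tilde v|^2+(\lambda+\mu)|\zeta\cdot\tilde v|^2
\geq\mu(|\zeta|^2-\ks^2)|\tilde v|^2 .
\end{equation}

We claim that, with a constant $C$ independent of $\xi$ and $h$,
\begin{equation}\label{claim}
|F(\xi,h)|\leq CE(\xi)\quad\text{and}\quad\int_{\R^2}F(\xi,h)\dd\xi=0
\qquad\text{for all } h\in\R .
\end{equation}
Since $q$ is real, $F(\xi,-h)=\overline{F(\xi,h)}$, so it is enough to consider
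$h\geq0$. For $t>b$, the function $v(t)e^{\ii\xi\cdot x'}$ is the sum of a
compressional and a shear plane wave, and so it solves the Navier equation.
Integration by parts therefore gives $B_\xi(v,w)=0$ for every $w\in H^1(\R)^3$
that vanishes for $t\leq b$. Taking $w=(1-\chi)v_h$, we obtain
\[
F(\xi,h)=B_\xi(v,\chi v_h).
\]
For $h\geq0$ the right-hand side involves only the values of $v$ on
$(-\infty,b+1)$, so the Cauchy--Schwarz inequality bounds it by $CE(\xi)$. Its
integral over $\R^2$ is zero by Lemma \ref{lem:test}. This proves
\eqref{claim}.

Now choose $\rho\in C_0^\infty(\ks,\infty)$ with $\rho\geq0$ and
$\rho\not\equiv0$, and write $\rho(\tau)=\int_\R\psi(h)e^{\ii h\tau}\dd h$ with
$\psi\in L^1(\R)$. By \eqref{F}, \eqref{claim}, \eqref{E} and Fubini's theorem,
\[
\int_{\R^2}\int_\R q(\xi,\tau)\rho(\tau)\dd\tau\dd\xi
=\int_{\R^2}\int_\R\psi(h)F(\xi,h)\dd h\dd\xi=0 .
\]
On the support of $\rho$ we have $|\zeta|>\ks$. Hence, by \eqref{q}, for almost
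every $\xi$ the function $\tilde v$ vanishes on an interval where $\rho>0$. But
$v$ is zero for $t<f_-$ and decays exponentially as $t\to+\infty$, so $\tilde v$
is holomorphic in a strip about the real axis. Therefore $\tilde v\equiv0$ for
almost every $\xi$, that is, $u\equiv0$.
\end{proof}

\begin{remark}\label{rem}
The translations need not be vertical. Suppose that $D+hd\subset D$ for all
$h\geq0$, where $d=(d',d_3)$ is a unit vector with $d_3>0$. Take
$u_h(x)=u(x-hd)$, so that $v_h(t)=e^{-\ii h\xi\cdot d'}v(t-hd_3)$. In the proofs
above, replace $\chi(\cdot+h)$ by $\chi(\cdot+hd_3)$, $e^{\ii h\tau}$ by
$e^{\ii h\zeta\cdot d}$, and $\rho(\tau)$ by $\rho(\zeta\cdot d)$. Since
$\zeta\cdot d>\ks$ implies $|\zeta|>\ks$, the conclusion is again $u\equiv0$.
This covers some overhanging surfaces, such as the slanted cavity
$D=U_0\cup\{x: -1<x_3\leq0,\ |x'-(x_3,0)|<1\}$, for which $d=(1,0,1)/\sqrt2$.
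\end{remark}

\section{Concluding remarks}\label{sec:5}

We have derived the uniqueness theorem of \cite{HLZ} from one family of test
functions, the upward translates of the solution. The surface itself appears
only through the space $H^1_0(D)$. For this reason the theorem holds equally for
graphs of bounded continuous functions and for surfaces with vertical walls or
cusps.

The method has two limitations. It is qualitative, and does not replace the
a priori bounds from which existence is obtained in \cite{EH2,HWXZ}. It also
needs a direction of translation, so the question raised in
\cite[Section 6]{HLZ} of uniqueness for general non-graph perturbations is not
settled by it.

\end{document}
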